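\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\Cee{\mathbb{C}}
\def\bA{\mathbb{A}}
\def\bP{\mathbb{P}}
\def\bD{\mathbb{D}}
\def\Gr{\operatorname{Gr}}
\def\DR{\operatorname{DR}}
\def\IC{\operatorname{IC}}
\def\Sing{\operatorname{Sing}}
\def\depth{\operatorname{depth}}
\def\codim{\operatorname{codim}}
\def\cO{\mathcal{O}}
\def\cX{\mathcal{X}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cM{\mathcal{M}}
\def\uO{\underline{\Omega}}
\def\pH{{}^{\mathfrak p}\mathcal{H}}

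\title[Milnor fibers and higher singularities]{Milnor fibers and the higher Du Bois and higher rational properties beyond isolated complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Friedman and Laza characterized the $k$-Du Bois and $k$-rational isolated local complete intersection (lci) singularities by the vanishing of Hodge numbers of the Milnor fiber, and deduced that $k$-Du Bois implies $(k-1)$-rational. We extend both results to singularities which need be neither isolated nor lci, and to deformations which need not be smoothings. The lci hypothesis is replaced by a depth condition, which we show to be necessary. We prove that a $k$-Du Bois variety which deforms to $(k-1)$-rational singularities is itself $(k-1)$-rational. For normal varieties which are smooth in codimension two, we prove the analogous implication under the much weaker pre-$k$-Du Bois condition. There it always holds for $k=1$, and for $k\ge 2$ it holds exactly when the variety is locally analytically $\Q$-factorial.
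\end{abstract}
\maketitle

\section{Introduction}

Du Bois and rational singularities are the first members of two sequences of increasingly restrictive classes, the $k$-Du Bois and the $k$-rational singularities \cite{MOPW}, \cite{JKSY}, \cite{FL2}. For local complete intersections (lci), these classes are governed by numerical invariants and form a single chain. Much less is known about how they are related in general. This paper studies them through the Milnor fibers of a one parameter deformation. We first recall the definitions.

\begin{definition}
Let $Y$ be a complex variety of pure dimension $m$, let $\uO^p_Y$ be the $p^{\rm th}$ graded piece of its Du Bois complex, and set $\bD_Y=R\mathcal{H}om(-,\omega_Y^\bullet)[-m]$. There are natural maps
$$\Omega^p_Y\to \uO^p_Y\to \bD_Y(\uO_Y^{m-p}).$$
As in \cite{FL1}, $Y$ is \textsl{$k$-Du Bois} if the first map is an isomorphism for all $p\le k$, and \textsl{$k$-rational} if the composition is an isomorphism for all $p\le k$. (Outside the lci case, these are often called the strict notions.) Following \cite{SVV}, $Y$ is \textsl{pre-$k$-Du Bois}, resp.\ \textsl{pre-$k$-rational}, if $\uO^p_Y$, resp.\ $\bD_Y(\uO_Y^{m-p})$, has cohomology only in degree $0$ for all $p\le k$.
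\end{definition}

Our starting point is the main theorem of Friedman and Laza \cite[\S5]{FL1}:

\begin{theorem}\label{FL}
Let $X$ be an isolated lci singularity of dimension $n\ge2$ with Milnor fiber $M$, and set $s_p=\dim\Gr_F^pH^n(M)$. Then $X$ is $k$-Du Bois $\iff$ $s_p=0$ for $p\le k$, and $X$ is $k$-rational $\iff$ $s_{n-p}=0$ for $p\le k$. Moreover, if $X$ is $k$-Du Bois, then it is $(k-1)$-rational. \qed
\end{theorem}

In general, the Milnor fiber varies from point to point and has cohomology in many degrees, so the invariants need two indices.

\begin{definition}
Let $X$ be a variety of pure dimension $n$. A \textsl{deformation} of $X$ is a variety $\cX$ of pure dimension $n+1$ with a flat morphism $t\colon\cX\to\bA^1$ whose scheme theoretic fiber over $0$ is $X$. Set $\cX^*=\cX-X$. The deformation is a \textsl{smoothing} if $\cX^*$ is smooth. For $x\in X$, let $M_x$ be the Milnor fiber of $t$ at $x$, and set
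$$s^{p,q}(x)=\dim\Gr_F^p\widetilde H^{p+q}(M_x).$$
A variety $Y$ of pure dimension $m$ \textsl{satisfies $(G_k)$} if, for all $p\le k$, the sheaf $\Omega^p_Y$ is torsion free and has depth at least $m-p$ at every closed point.
\end{definition}

Thus $(G_0)$ is the Cohen--Macaulay property. By a theorem of Greuel \cite[Lemma 1.8]{Greuel}, an lci whose singular locus has codimension greater than $k$ satisfies $(G_k)$. Our first result is the following.

\begin{theorem}\label{main}
Let $X$ be any variety of pure dimension $n$ and let $\cX$ be a deformation of $X$.
\begin{enumerate}
\item[\rm(i)] Suppose that $\cX^*$ is $k$-Du Bois and satisfies $(G_k)$. Then $X$ is $k$-Du Bois $\iff$ $X$ satisfies $(G_k)$ and $s^{p,q}(x)=0$ for all $x$ whenever $p\le k$.
\item[\rm(ii)] Suppose that $\cX^*$ is $k$-rational. Then $X$ is $k$-rational $\iff$ $X$ satisfies $(G_k)$ and $s^{p,q}(x)=0$ for all $x$ whenever $q\le k$.
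\end{enumerate}
In particular, both equivalences hold for every smoothing.
\end{theorem}

Some hypothesis on $\cX^*$ is needed, since all of the $s^{p,q}(x)$ vanish for a trivial deformation. The condition $(G_k)$ on $X$ cannot be omitted either (Example~\ref{exquartic}). It does disappear in the lci case:

\begin{corollary}\label{lci}
If $X$ is an lci, with singular locus of any dimension, then Theorem~\ref{main} holds with every mention of $(G_k)$ deleted.
\end{corollary}

For a smoothing of an isolated lci singularity, $s^{p,n-p}=s_p$ and the other $s^{p,q}$ vanish, so we recover the two criteria of Theorem~\ref{FL}. The last statement of that theorem generalizes as follows.

\begin{theorem}\label{special}
Let $X$ be $k$-Du Bois, $k\ge1$. If $X$ has a deformation such that $\cX^*$ is $(k-1)$-rational, then $X$ is $(k-1)$-rational. In particular, every locally smoothable $k$-Du Bois variety is $(k-1)$-rational.
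\end{theorem}

K\"ahler differentials are often badly behaved outside the lci case. For instance, toric varieties are pre-$k$-Du Bois for all $k$, but need not be $1$-Du Bois. It is therefore natural to ask what survives with no assumption on $\Omega^p_X$ for $p>0$. In the normal case, with singular locus of codimension at least three, there is exactly one obstruction.

\begin{theorem}\label{pre}
Let $X$ be normal and pre-$k$-Du Bois, $k\ge1$, with $\codim\Sing X\ge3$. Suppose that $X$ has a deformation such that $\cX^*$ is pre-$(k-1)$-rational, for example a smoothing. Then:
\begin{enumerate}
\item[\rm(i)] $X$ has rational singularities.
\item[\rm(ii)] If $k\ge2$, then $X$ is pre-$(k-1)$-rational $\iff$ $X$ is locally analytically $\Q$-factorial.
\end{enumerate}
\end{theorem}

The bound on the codimension is sharp, and the obstruction in (ii) occurs for isolated singularities in every dimension $n\ge3$ (Examples~\ref{excubic} and \ref{exscroll}). There is a Milnor fiber criterion in this setting as well. We write $\Omega_X^{[p]}$ for the double dual of $\Omega_X^p$.

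\begin{theorem}\label{precrit}
Let $k\ge1$, let $X$ be normal of dimension $n$ with $\codim\Sing X\ge k+3$, and let $\cX$ be a deformation such that $\cX^*$ is pre-$k$-rational.
\begin{enumerate}
\item[\rm(i)] $X$ is pre-$k$-Du Bois and locally analytically $\Q$-factorial $\iff$ $\depth\Omega_X^{[p]}\ge n-p$ for $p\le k$, and $s^{p,q}(x)=0$ for all $x$ whenever $p\le k$.
\item[\rm(ii)] $X$ is pre-$k$-rational $\iff$ $\depth\Omega_X^{[p]}\ge n-p$ for $p\le k$, and $s^{p,q}(x)=0$ for all $x$ whenever $q\le k$.
\end{enumerate}
\end{theorem}

Shen--Venkatesh--Vo \cite{SVV} propose definitions of $k$-Du Bois and $k$-rational which require $\codim\Sing X\ge 2k+1$ and $\codim\Sing X\ge 2k+2$ respectively. For $k\geq 1$, these imply the codimension bound in Theorem~\ref{pre}. They also imply the bound in Theorem~\ref{precrit}, except for $1$-Du Bois singularities in codimension $3$, where we do not prove the implication from right to left.

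We next describe the closest earlier work. If $\cX$ is smooth, Theorem~\ref{main} amounts to the description of higher singularities of hypersurfaces by the minimal exponent (\cite{MOPW}, \cite{JKSY}, Saito's appendix to \cite{FL2}, \cite{MP}); see also \cite{MY}. The case $k=0$ of Theorem~\ref{FL} is due to Steenbrink and Saito, cf.\ \cite{St97}. Kerr--Laza--Saito \cite{KLS} prove a vanishing theorem for the vanishing cycles of a deformation of arbitrary rational singularities, and a partial converse for Du Bois singularities with discrete non-rational locus. For an lci, Theorem~\ref{special} is due to Chen--Dirks--Musta\c{t}\u{a} \cite{CDM}. Since an lci is locally smoothable, we obtain a new proof of their result.

One part of Theorem~\ref{main}, namely that $s^{p,q}=0$ for $p\le k$ when $X$ is $k$-Du Bois, should be regarded as a variant of known results. In the lci case, see Park \cite{Park}, who uses Q.~Chen's inversion of adjunction. In general, it is close to the base change theorems of Ning \cite{Ning} and of Dirks \cite{Dirks}, the latter based on work with Chen and Olano. To our knowledge, the converse implications for $k\ge1$ in this generality, Theorem~\ref{special} outside the lci case, and Theorems~\ref{pre} and \ref{precrit} are new. Note that Ning \cite{Ning} shows that base change and deformation invariance both fail under the weaker definitions of \cite{SVV}.

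The paper is organized as follows. Section~\ref{sec2} contains general facts about graded de Rham complexes of mixed Hodge modules. In Section~\ref{sec3}, we use the monodromy weight filtration to obtain a substitute for the inequalities between the $s_p$ proved in \cite{FL1}, and we extend the de Rham complex of the nearby cycles over $\cX$. Section~\ref{sec4} contains the main step, in which classes on the Milnor fiber are lifted to this extension. The theorems are proved in Section~\ref{sec5}. Section~\ref{sec6} treats the lci case and gives examples.

\subsection*{Notations and Conventions}
A variety is a reduced separated scheme of finite type over $\Cee$, possibly reducible. (Isolated lci germs are algebraic, so this includes the setting of \cite{FL1}.) All statements are local, so we take $\cX$ to be affine and freely shrink it. If $X$ is normal, we may then assume that $\cX$ is normal. Points denoted by $x$ are closed, and a general point of a subvariety is a point of a suitable dense open subset. For a complex $\mathcal F$ with coherent cohomology, $\depth\mathcal F\ge r$ means that $H^i_x(\mathcal F)=0$ for all $x$ and all $i<r$. By local duality, this is equivalent to $R\mathcal{H}om(\mathcal F,\omega^\bullet)\in D^{\le -r}$. It implies that $H^i_\eta(\mathcal F_\eta)=0$ for $i<r-d$, if $\eta$ is the generic point of a subvariety of dimension $d$. We use that $\cH^0\uO^p_Y$ is torsion free \cite{HJ}.

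\section{Generalities on graded de Rham complexes}\label{sec2}

\subsection{The extreme Hodge indices}
For a quasiprojective variety $Y$, let $D(Y)$ be the bounded derived category of mixed Hodge modules \cite{Sa88}, \cite{Sa90}, with duality functor $\mathbf D$ and constant object $\Q_Y$. For $N\in D(Y)$, we write $\pH^jN$ for its cohomology modules and $H^i(N_x)$ for its stalk cohomology, which is a mixed Hodge structure. A \textsl{factor of $N$ in degree $j$} is a simple subquotient of $\pH^jN$. The \textsl{Hodge indices} of a mixed Hodge structure, or of a variation, are the $p$ with $\Gr_F^p\neq0$. Set
$$\uO^p(N)=\Gr_F^p\DR(N)[p],\qquad F^p=F_{-p}.$$
This is an exact functor to $D^b_{\rm coh}(Y)$ which commutes with proper direct images. It vanishes on $N$ for $|p|\gg0$, and $\uO^p(\Q_Y)=\uO^p_Y$ by \cite{Sa00}. Moreover,
\begin{gather}
\uO^p(N(-1))=\uO^{p-1}(N)[1],\qquad R\mathcal{H}om(\uO^p(N),\omega_Y^\bullet)\cong\uO^{-p}(\mathbf DN),\label{dual}\\
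\uO^p(N)\in D^{\le m-p}\quad\text{if }\pH^jN=0\text{ for all }j>m.\label{ampl}
\end{gather}
If $H$ is a general hyperplane section and $N_H$ is the restriction of $N$, then $\pH^{j-1}(N_H)=(\pH^jN)_H[-1]$, and there is a triangle (see \cite[Lemma 2.25]{Sa90} and \cite[\S4]{KeS})
\begin{equation}\label{hyp}
\uO^{p-1}(N_H)\otimes\cO_H(-H)\to\uO^p(N)\otimes^L\cO_H\to\uO^p(N_H)\xrightarrow{+1}.
\end{equation}

Let $p_-(N)$ and $p_+(N)$ be the least and the greatest $p$ with $\uO^p(N)\ne0$, with $p_-(0)=\infty$ and $p_+(0)=-\infty$. Note that $p_\pm(N(1))=p_\pm(N)-1$. The next lemma is standard. Arguments similar to those of this subsection appear in \cite{PP1} and \cite{DOR}.

\begin{lemma}\label{range}
\begin{enumerate}
\item[\rm(i)] $p_-(N)=\min p_-(S)$ and $p_+(N)=\max p_+(S)$, where $S$ runs over the factors of $N$.
\item[\rm(ii)] $p_\pm(\mathbf DN)=-p_\mp(N)$. If $S\neq 0$ is a pure Hodge module of weight $w$, then $p_-(S)+p_+(S)=w$.
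\item[\rm(iii)] If $u$ is a locally closed embedding, the functors $u_*,u_!,u^*,u^!$ neither decrease $p_-$ nor increase $p_+$.
\item[\rm(iv)] Let $V$ be a variation on a smooth variety of dimension $d$, with least and greatest Hodge indices $a$ and $b$. Then $p_-(V)=a$ and $p_+(V)=b+d$. The same formulas hold for a simple module which is generically $V[d]$ on its support.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (ii) follows from (\ref{dual}) and $\mathbf DS\cong S(w)$. Hence it suffices to prove (i) and (iii) for $p_+$. Let $(\cM,F)$ be the right $\mathcal D$-module underlying a mixed Hodge module. If $F_{l-1}\cM=0$, then $\Gr^F_l\DR(\cM)$ is the sheaf $F_l\cM$ in degree $0$. So $-p_+(N)$ is the least $l$ such that $F_l\,\pH^jN\neq0$ for some $j$, and (i) follows from strictness.

If $u$ is the inclusion of the complement of a hypersurface, Saito's formulas (\cite[\S3.2]{Sa88}, \cite[2.8]{Sa90}) show that $F_l\cM=0$ implies $F_lu_*\cM=F_lu_!\cM=0$. The case of any open embedding follows by using \v{C}ech complexes, and the case of a closed embedding follows from the adjunction triangles. This proves (iii). The first statement of (iv) is clear, as $\Gr_F^p\DR(V)$ has terms $\Omega^i\otimes\Gr_F^{p-i}V$. The second follows from (i) and (iii), since the simple module restricts to $V[d]$ and is a factor of the extension of $V$ by zero.
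\end{proof}

\begin{lemma}\label{stalk}
Let $N\in D(Y)$.
\begin{enumerate}
\item[\rm(i)] $\Gr_F^pH^{p+q}(N_x)=0$ for all $x$ whenever $p\le k$ $\iff$ $p_-(N)>k$.
\item[\rm(ii)] $\Gr_F^pH^{p+q}(N_x)=0$ for all $x$ whenever $q\le k$ $\iff$ $p_+(\pH^jN)\le j-k-1$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a stratification by smooth affine strata on which the cohomology sheaves of $N$ are variations. Then $N$ is an iterated extension of objects $u_!V^i[-i]$, where $u$ is the inclusion of a stratum, say of dimension $d$, and $V^i$ is the variation with fibers $H^i(N_x)$. Since $u$ is affine, $u_!V^i[-i]$ is a mixed Hodge module placed in degree $i+d$. Both implications $\implies$ now follow from Lemma~\ref{range}. The converse in (i) is a case of Lemma~\ref{range}(iii).

For the converse in (ii), we may assume that $N=S[-j]$ with $S$ simple of weight $w$. Then $H^i(N_x)$ has weights at most $w+i-j$, and its Hodge indices are at least $p_-(S)=w-p_+(S)\ge w-j+k+1$. If the type $(p,p')$ occurs in $H^i(N_x)$, then $p'$ is also a Hodge index, by Hodge symmetry. Hence $p\le (w+i-j)-(w-j+k+1)=i-k-1$.
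\end{proof}

\subsection{Depth and vanishing}
For $N=\Q_Y$, the following is due to Chen--Dirks--Olano \cite{CDO}.

\begin{lemma}\label{depth}
We have $\depth\uO^p(N)\ge m-p$ for all $p\le k$ $\iff$ $p_-(\pH^jN)>k$ for all $j<m$.
\end{lemma}
\begin{proof}
If $p_-(N)>k$, both sides hold. Otherwise, let $j$ be minimal with $p_0=p_-(\pH^jN)\le k$. Truncating $N$ below degree $j$ does not change $\uO^p(N)$ for $p\le k$. So, by (\ref{dual}) and (\ref{ampl}), $\uO^{-p}(\mathbf DN)\in D^{\le p-j}$ for $p\le k$, i.e.\ $\depth\uO^p(N)\ge j-p$. For $p=p_0$ this bound is attained, since $\cH^{p_0-j}\uO^{-p_0}(\mathbf DN)$ is the first nonzero piece of the Hodge filtration of $\mathbf D(\pH^jN)$. Thus the left hand side holds $\iff$ $j\ge m$.
\end{proof}

The next statement extends the extra vanishing lemma of \cite{St97}, \cite{FL1} and \cite{PSV}, and rests on the same spectral sequence argument.

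\begin{lemma}\label{extra}
Suppose that $\pH^jN=0$ for $j>m$. Let $Z\subseteq Y$ be irreducible of dimension $d$, with $H^{m-d}(N_x)=0$ for general $x\in Z$, and let $a\ge m-d-k$. If $\uO^p(N)\in D^{<a}$ at the generic point of $Z$ for all $p<k$, then the same holds for $p=k$.
\end{lemma}
\begin{proof}
Shrinking $Y$, we may assume that the hypothesis on the stalks holds on all of $Z$, and the hypothesis on $\uO^p(N)$ on all of $Y$. First let $Z=\{x\}$. By (\ref{ampl}), we may assume that $a=m-k$. The analytic stalk of $\DR(N)$ gives a spectral sequence
$$E_1^{p,q}=\cH^q(\uO^p(N))^{\rm an}_x\implies H^{p+q}(N_x)\otimes\Cee.$$
Here $E_1^{p,q}=0$ if $p+q>m$, and also if $p<k$ and $q\ge m-k$. So $E_1^{k,m-k}=E_\infty^{k,m-k}=0$.

If $d>0$, take a general hyperplane section $H$ and a component $Z'$ of $Z\cap H$. By (\ref{hyp}) and induction on $p$, $\uO^p(N_H)\in D^{<a}$ for $p<k$. Passing to $N_H$ and $Z'$ lowers both $m$ and $d$ by one. So, by induction on $d$, $\uO^k(N_H)\in D^{<a}$ at the generic point of $Z'$. By (\ref{hyp}) and Nakayama's lemma, $\uO^k(N)\in D^{<a}$ near that point, and hence at the generic point of $Z$.
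\end{proof}

\subsection{Comparison with the intersection complex}
Let $Y$ have pure dimension $m$ and set $I_Y=\IC_Y[-m]$. Call a factor of an object of $D(Y)$ \textsl{small} if its support has dimension less than $m$. We have $\pH^j\Q_Y=0$ for $j>m$, and the natural map $\Q_Y\to I_Y$ is surjective on $\pH^m$. The factors of its cone are the small factors of $\Q_Y$. By \cite[Proposition 6.4]{PP1},
\begin{equation}\label{weights}
\text{every small factor of $\Q_Y$ in degree $j$ has weight at most $j-1$.}
\end{equation}
We say that $Y$ \textsl{satisfies $(D_k)$} if every small factor of $\Q_Y$ has $p_->k$. Equivalently, $\uO^p_Y\to\uO^p(I_Y)$ is an isomorphism for $p\le k$. The condition $(D_{-1})$ always holds. Under $(D_{k-1})$, the small factors have $p_+\le m-1-k$, by (\ref{weights}) and Lemma~\ref{range}(ii). By the self-duality of $\IC_Y$, it follows that
\begin{equation}\label{ICdual}
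(D_{k-1})\implies \uO^p(I_Y)\cong\bD_Y(\uO_Y^{m-p})\text{ for all }p\le k.
\end{equation}

By \cite{PP1} and \cite{DOR}, $(D_k)$ holds $\iff$ $\uO^p_Y\to\bD_Y(\uO_Y^{m-p})$ is an isomorphism for $p\le k$. Together with \cite{SVV} and \cite{KeS}, this gives part (i) of the following theorem. Part (ii) is \cite[Theorem B]{PP2}.

\begin{theorem}\label{known}
\begin{enumerate}
\item[\rm(i)] $Y$ is $k$-rational $\iff$ $Y$ is $k$-Du Bois and satisfies $(D_k)$. If $Y$ is normal, then $Y$ is pre-$k$-rational $\iff$ $Y$ is pre-$k$-Du Bois and satisfies $(D_k)$.
\item[\rm(ii)] If $Y$ has rational singularities, then $Y$ is locally analytically $\Q$-factorial $\iff$ $H^2(I_{Y,x})=0$ for all $x$. \qed
\end{enumerate}
\end{theorem}

Since $H^2(I_{Y,x})$ has weights at most $2$, Hodge symmetry gives
\begin{equation}\label{IH2}
H^2(I_{Y,x})=0\iff \Gr_F^pH^2(I_{Y,x})=0\text{ for }p\le1.
\end{equation}
In particular, by Lemma~\ref{stalk}(i), $(D_1)$ implies that $H^2(I_{Y,x})=0$ for all $x$.

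\section{The Hodge theory of the nearby cycles}\label{sec3}

\subsection{Nearby and vanishing cycles}
Fix a deformation $\cX$ of $X$, with inclusions $i\colon X\to\cX$ and $j\colon\cX^*\to\cX$. Let $\psi=\psi_t\Q_{\cX}\in D(X)$ be the nearby cycles, normalized so that $H^r(\psi_x)=H^r(M_x)$, and let $\varphi$ be the cone of $\Q_X\to\psi$. Then $H^r(\varphi_x)=\widetilde H^r(M_x)$. Since $t$ is smooth along $X_{\rm reg}$, $\varphi$ is supported on $\Sing X$. The functor $\psi_t[-1]$ is exact and only depends on the restriction to $\cX^*$. In particular, $\psi$ and $\varphi$ have no factors in degrees greater than $n$.

Extracting a root of $t$ changes neither $X$ nor the $s^{p,q}(x)$, and replaces $\cX^*$ by an \'etale cover. \emph{We therefore assume from now on that the monodromy is unipotent}, and we denote its logarithm by $\nu$. For $N\in D(\cX^*)$ with unipotent monodromy, there is the Wang triangle
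\begin{equation}\label{wang}
i^*j_*N\to\psi_tN\xrightarrow{\nu}\psi_tN(-1)\xrightarrow{+1}.
\end{equation}
It gives triangles $\uO^{p-1}(\psi_tN)\to\uO^p(i^*j_*N)\to\uO^p(\psi_tN)\xrightarrow{+1}$. Hence, by Lemma~\ref{range}(iii),
\begin{equation}\label{psirange}
p_-(\psi_tN)\ge p_-(N),\qquad p_+(\psi_tN)\le p_+(N)-1.
\end{equation}

We use the notation
$$K^p=\uO^p(\psi),\qquad \Phi^p=\uO^p(\varphi),\qquad Q=\pH^n\varphi,$$
and we let $\beta^p\colon\Omega_X^p\to\uO_X^p\to K^p$ be the natural map. We write $(V_k)$ for the condition that $s^{p,q}(x)=0$ for all $x$ whenever $p\le k$, and $(V'_k)$ for the same condition with $q\le k$. By Lemma~\ref{stalk},
$$(V_k)\iff p_-(\varphi)>k\iff \uO^p_X\to K^p\text{ is an isomorphism for all }p\le k.$$
By (\ref{psirange}), $(V_{-1})$ always holds.

\begin{lemma}\label{depthK}
Suppose that $\cX^*$ satisfies $(D_k)$, or that it is $k$-Du Bois and satisfies $(G_k)$. Then $\depth K^p\ge n-p$ for $p\le k$.
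\end{lemma}
\begin{proof}
In both cases $p_-(\pH^r\Q_{\cX^*})>k$ for $r\le n$, by definition or by Lemma~\ref{depth}. By (\ref{psirange}), $p_-(\pH^r\psi)>k$ for $r<n$. Now apply Lemma~\ref{depth} to $\psi$.
\end{proof}

\subsection{Consequences of the monodromy weight filtration}
Let $\Psi=\psi_t(\IC_{\cX})[-1]$. This is a mixed Hodge module with $\mathbf D\Psi\cong\Psi(n)$, and its weight filtration is the monodromy filtration of $\nu$ centered at $n$ \cite{Sa88}. Its small factors are supported on $\Sing X$, and its other factors make up a direct summand $\IC_X$ of $\Gr_n^W\Psi$. There is a map $\psi\to\Psi[-n]$, which is surjective on $\pH^n$.

Suppose that $\cX^*$ satisfies $(D_l)$. By (\ref{psirange}),
\begin{equation}\label{cone}
\text{the cone of $\psi\to\Psi[-n]$ has $p_->l$.}
\end{equation}
A factor of $\psi$ in degree $r$ is either a factor of $\Psi$, with $r=n$, or a factor of $\psi_tS$ for a small factor $S$ of $\Q_{\cX^*}$ in degree $r+1$. In the second case, $p_+(S)\le r-l-1$ by (\ref{weights}). Thus
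\begin{equation}\label{other}
\text{a factor of $\psi$ in degree $r$ has $p_+\le r-l-2$, unless $r=n$ and it is a factor of $\Psi$.}
\end{equation}

\begin{proposition}\label{sym}
Let $l\ge-1$ and suppose that $\cX^*$ satisfies $(D_l)$.
\begin{enumerate}
\item[\rm(i)] If $(V'_l)$ holds, then for $p\le l$ there is an isomorphism $K^p\cong\uO^p(I_X)$ which is the identity on $X_{\rm reg}$.
\item[\rm(ii)] If $(V_l)$ holds, then $X$ satisfies $(D_l)$ $\iff$ $(V'_l)$ holds.
\item[\rm(iii)] If $(V_l)$ holds and $p_-(Q)\ge l+2$, then $X$ satisfies $(D_l)$ and $(V'_l)$ holds. In particular, this is the case if $(V_{l+1})$ holds.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $P=\Psi/\ker\nu$, so that $\nu$ embeds $P(1)$ in $\Psi$. The image of $\pH^n\Q_X\to\Psi$ lies in $\ker\nu$, its small factors have weight less than $n$ by (\ref{weights}), and its cokernel is a quotient of $Q$. So $P$ is a quotient of $Q$, and every small factor of $\Psi$ of weight at least $n$ is a factor of $Q$. On the other hand, $W_{n-1}\Psi\subseteq P(1)$, because $W$ is the monodromy filtration. Hence
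\begin{equation}\label{QQ}
\text{every small factor of $\Psi$ is a factor of $Q$ or of $Q(1)$.}
\end{equation}
Consider the condition
\begin{center}
$(*)$\quad every small factor of $\Psi$ has $p_->l$.
\end{center}
Since $\mathbf D\Psi\cong\Psi(n)$, it is equivalent to require that every small factor have $p_+\le n-l-1$.

\smallskip\noindent
(i) By Lemma~\ref{stalk}(ii), $(V'_l)$ gives $p_+(Q)\le n-l-1$. So $(*)$ holds, by (\ref{QQ}). By $(*)$ and (\ref{cone}), each of the maps $\psi\to\Psi[-n]\leftarrow W_n\Psi[-n]\to I_X$ induces an isomorphism on $\uO^p$ for $p\le l$.

\smallskip\noindent
(ii) By $(V_l)$ and (\ref{cone}), the cone of $\Q_X\to\Psi[-n]$ has $p_->l$. So $X$ satisfies $(D_l)$ $\iff$ $(*)$ holds. We have seen that $(V'_l)$ implies $(*)$. Conversely, assume $(*)$, and let $S$ be a factor of $\varphi$ in degree $r$. It is small, and it is a factor of $\Q_X$ in degree $r+1$ or of $\psi$ in degree $r$. In the first case, $S$ has weight at most $r$ and $p_-(S)>l$, so $p_+(S)\le r-l-1$. In the second case, the same bound follows from (\ref{other}) and $(*)$. Lemma~\ref{stalk}(ii) now gives $(V'_l)$.

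\smallskip\noindent
(iii) Here $p_-(Q(1))>l$, so $(*)$ holds by (\ref{QQ}), and we conclude as in (ii).
\end{proof}

The case $l=-1$ of (ii) shows that $(V'_{-1})$ always holds. So $s^{p,q}(x)=0$ unless $p,q\ge0$.

\subsection{Relative complexes}
We next extend $K^p$ over $\cX$. If $\cX$ is a smoothing with a semistable model, the complex $\cK^p$ below is the direct image of Steenbrink's sheaf of relative logarithmic $p$-forms \cite{St76}. For related constructions, see \cite{Ning} and \cite{Dirks}. Set $\cB^p=\uO^p(j_*\Q_{\cX^*})$. We embed $\cX$ over $\bA^1$ in $T\times\bA^1$, with $T$ smooth, and view all complexes on $T\times\bA^1$.

\begin{lemma}\label{rel}
After shrinking $\cX$ around $X$, there are complexes $\cK^p\in D^b_{\rm coh}$, supported on $\cX$, with the following properties.
\begin{enumerate}
\item[\rm(i)] There are triangles
$$\cK^{p-1}\to\cB^p\to\cK^p\xrightarrow{+1},\qquad \cK^p\xrightarrow{t}\cK^p\to K^p\xrightarrow{+1},$$
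and the composition $\cB^p\to\cK^p\to K^p$ is induced by the natural map $j_*\Q_{\cX^*}\to i_*\psi$.
\item[\rm(ii)] $K^p$ and $\cK^p$ lie in $D^{\ge0}$ and vanish for $p<0$, and $t$ is injective on $\cH^0\cK^p$.
\item[\rm(iii)] The composition $\Omega^p_{\cX}\to\uO^p_{\cX}\to\cB^p\to\cK^p$ factors through a map $\alpha^p\colon\Omega^p_{\cX/\bA^1}\to\cK^p$ which lifts $\beta^p$. If $\Omega_X^p$ is torsion free, then $t$ is injective on $\Omega^p_{\cX/\bA^1}$, and $\beta^p$ is the derived reduction of $\alpha^p$ modulo $t$.
\item[\rm(iv)] If $\cX^*$ is pre-$(k-1)$-Du Bois, then $\cH^q\cK^k|_{\cX^*}\cong\cH^q\uO^k_{\cX^*}$ for $q\ge1$. If $\cX^*$ is $k$-Du Bois, then $\alpha^k$ is an isomorphism on $\cX^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $(\cM,F)$ be the complex of left $\mathcal D$-modules underlying a bounded complex $N$ of mixed Hodge modules on $T\times\bA^1$. Let $V$ be the Kashiwara--Malgrange filtration, indexed so that $t\partial_t-a$ is nilpotent on $\Gr_V^a$. By \cite[\S3.2]{Sa88}, the map $t\colon F_lV^a\to F_lV^{a+1}$ is bijective for $a>-1$, and $\partial_t\colon F_l\Gr_V^a\to F_{l+1}\Gr_V^{a-1}$ is bijective for $a<0$. By the second property, $\DR(\cM)$ is filtered quasi-isomorphic to its subcomplex
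\begin{equation}\label{twocol}
\big[\DR_T(V^0\cM)\xrightarrow{\partial_t}dt\wedge\DR_T(V^{-1}\cM)\big],
\end{equation}
where $\DR_T$ is the de Rham complex in the directions of $T$. This projects onto
$$\big[\DR_T(\Gr_V^0\cM)\to dt\wedge\DR_T(\Gr_V^{-1}\cM)\big]=\DR(i^*N),$$
whose first column is the de Rham complex of the unipotent nearby cycles \cite[2.24]{Sa90}. The resulting map $\DR(N)\to\DR(i^*N)$ is natural in $N$, and is the identity if $N$ is supported on $t=0$. Hence it is the map induced by the adjunction $N\to i_*i^*N$.

Now represent $N=j_*\Q_{\cX^*}$ by applying the exact functor $j_*$ to a complex on $\cX^*$. Then $t\colon F_lV^{-1}\to F_lV^0$ is also bijective, so the second column of (\ref{twocol}) is $\frac{dt}{t}\wedge\DR_T(V^0\cM)$. Define $\cK^p=\Gr_F^p\DR_T(V^0\cM)[p]$, with the degrees and the filtration of the first column of (\ref{twocol}). The two columns give the first triangle. Next, $t$ is injective on $\Gr^FV^0\cM$, with cokernel $\Gr^F(V^0\cM/V^1\cM)$. For $0<a<1$, the complex $\Gr_V^a\cM$ is strict, and it is acyclic because the monodromy is unipotent. So $V^0\cM/V^1\cM\to\Gr_V^0\cM$ is a filtered quasi-isomorphism. This gives the second triangle and the stated compatibility.

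\smallskip\noindent
(ii) By resolution of singularities and induction on the dimension, $\Q_{\cX}$ is an iterated extension of objects $\epsilon_*\Q_Y[-a]$ with $a\ge0$. Here $\epsilon\colon Y\to\cX$ is proper, $Y$ is smooth and connected, and $t\circ\epsilon$ is either zero or vanishes along a normal crossing divisor $E$. On $Y$, the functor $\uO^p$ sends the unipotent nearby cycles to zero or to the sheaf $\Omega^p_{Y/\bA^1}(\log E)|_E$ (\cite{St76}, \cite[\S3]{Sa90}). So $K^p\in D^{\ge0}$, and $K^p=0$ for $p<0$. The statements about $\cK^p$ follow near $X$ from (i) and Nakayama's lemma.

\smallskip\noindent
(iii) On the smooth locus of $\cX^*$, the composition $\cB^{p-1}\to\cK^{p-1}\to\cB^p$ is the wedge product with $dt/t$, up to sign. Since $\cH^0\uO^p_{\cX^*}$ is torsion free, it follows that, on $\cX^*$, the image of $dt\wedge\Omega_{\cX}^{p-1}$ in $\cH^0\cB^p$ comes from $\cH^0\cK^{p-1}$. So $dt\wedge\Omega_{\cX}^{p-1}$ maps to zero in $\cH^0\cK^p$ on $\cX^*$, and hence everywhere by (ii). This defines $\alpha^p$. It lifts $\beta^p$ because $\Q_{\cX}\to j_*\Q_{\cX^*}\to i_*\psi$ factors through $\Q_X$.

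Let $\mathcal T$ be the $t$-power torsion of $\Omega^p_{\cX/\bA^1}$. Then $\mathcal T/t\mathcal T$ is a subsheaf of $\Omega_X^p$ supported on $\Sing X$. So $\mathcal T=0$ if $\Omega^p_X$ is torsion free (compare \cite{Ning}). The derived reduction of $\alpha^p$ is then a map $\Omega^p_X\to K^p$ which agrees with $\beta^p$ on $\cH^0$. As $K^p\in D^{\ge0}$, the two maps are equal.

\smallskip\noindent
(iv) By (i), (ii) and induction on $p$, if $\cX^*$ is pre-$(k-1)$-Du Bois, then $\cK^p|_{\cX^*}$ is a quotient sheaf of $\uO^p_{\cX^*}$ for $p<k$. The first statement follows. If $\cX^*$ is $k$-Du Bois, then $\cK^k|_{\cX^*}$ is the cokernel of $dt\wedge\colon\Omega_{\cX^*}^{k-1}\to\Omega_{\cX^*}^k$.
\end{proof}

\section{Lifting classes from the Milnor fiber}\label{sec4}

The idea of lifting coherent classes by means of topological ones goes back to Du Bois--Jarraud \cite{DJ}; see also \cite{KK} and \cite{FL2}. We use it in the following local form.

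\begin{lemma}\label{surj}
Suppose that $X$ is pre-$(k-1)$-Du Bois and that $(V_{k-1})$ holds. Then, for all $x\in X$ and $q\ge0$, the composition
$$\cH^q(\cK^k)_x\to\cH^q(K^k)_x\to\cH^q(\Phi^k)_x\to\Gr_F^k\widetilde H^{k+q}(M_x)$$
is surjective. Here the last map is induced by the adjunction $\varphi\to i_{x*}\varphi_x$.
\end{lemma}
\begin{proof}
For $p<k$, the complex $K^p\cong\uO^p_X$ is a sheaf. By Lemma~\ref{rel} and Nakayama's lemma, $\cK^p$ and $\cB^p$ are sheaves near $X$ for $p<k$. Let $N=j_*\Q_{\cX^*}$ and $r=k+q$, and let $(A,F)$ be the analytic stalk of $\DR(N)$ at $x$. Then $A/F^kA$ has no cohomology in degrees $\ge k$. So $H^r(F^kA)\to H^r(A)=H^r(N_x)\otimes\Cee$ is surjective.

The adjunction $N\to i_{x*}N_x$ gives a filtered map from $A$ to a strict filtered complex which computes $H^\bullet(N_x)$ with its Hodge filtration. It is a quasi-isomorphism after forgetting the filtrations. Hence the composition
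$$H^r(F^kA)\to H^r(\Gr_F^kA)=\cH^q(\cB^k)_x^{\rm an}\to\Gr_F^kH^r(N_x)$$
is surjective. The second map is $\cO$-linear and its target is killed by $\mathfrak m_x$, so the algebraic stalk $\cH^q(\cB^k)_x$ also maps onto $\Gr_F^kH^r(N_x)$. By (\ref{wang}), there is an exact sequence
$$\Gr_F^kH^r(N_x)\to\Gr_F^kH^r(M_x)\to\Gr_F^{k-1}H^r(M_x).$$
The last term is zero, by $(V_{k-1})$ and because $r\ge k$. So $\cH^q(\cB^k)_x$ maps onto $\Gr_F^k\widetilde H^r(M_x)$. This map factors through $\cH^q(\cK^k)_x$, by Lemma~\ref{rel}(i).
\end{proof}

\begin{proposition}\label{key}
Suppose that $X$ is pre-$k$-Du Bois and that $(V_{k-1})$ holds. Let $q\ge1$; if $X$ is $k$-Du Bois, we also allow $q=0$. Let $Z\subseteq X$ be closed and irreducible, and let $u\colon X-Z\to X$ be the inclusion. Suppose that, at the generic point of $Z$,
\begin{enumerate}
\item[\rm(a)] $\cH^q\uO^k(u_!u^*\varphi)=0$, and
\item[\rm(b)] $\cH^{q+1}\cK^k$ is killed by a power of $t$.
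\end{enumerate}
Then $\cH^{q+1}(\cK^k)_x=0$ and $s^{k,q+1}(x)=0$ for general $x\in Z$.
\end{proposition}
\begin{proof}
Near a general point $x\in Z$, the variety $Z$ is smooth and the cohomology sheaves of $\varphi|_Z$ are variations $V^r$. Their Hodge indices are at least $k$, by $(V_{k-1})$. So $\uO^k(V^r[-r])$ is the vector bundle $\Gr_F^kV^r$ in degree $r-k$. Hence $\mathcal E=\cH^q\uO^k(\varphi|_Z)$ is a vector bundle on $Z$ with fiber $\Gr_F^k\widetilde H^{k+q}(M_x)$ at $x$. By Lemma~\ref{surj} and Nakayama's lemma, the composition $\cH^q\cK^k\to\cH^q\Phi^k\to\mathcal E$ is surjective at $x$. The second map is injective by (a). Therefore $\cH^q\cK^k\to\cH^q\Phi^k$ is surjective at $x$.

The kernel of $\cH^qK^k\to\cH^q\Phi^k$ is the image of $\cH^q\uO^k_X$. For $q\ge1$ it is zero. For $q=0$ and $X$ $k$-Du Bois, it is the image of $\beta^k$, and so it comes from $\cH^0\cK^k$ by Lemma~\ref{rel}(iii). In either case, $\cH^q\cK^k\to\cH^qK^k$ is surjective at $x$. By Lemma~\ref{rel}(i), $t$ is injective on $\cH^{q+1}(\cK^k)_x$, which then vanishes by (b). Applying Lemma~\ref{surj} again, in degree $q+1$, we get $s^{k,q+1}(x)=0$.
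\end{proof}

\begin{corollary}\label{generic}
Suppose that $X$ and $\cX^*$ are pre-$k$-Du Bois and that $(V_{k-1})$ holds. Let $x$ be a general point of a component $Z$ of the support of $\Phi^k$. Then $s^{k,q}(x)\ne0$ for some $q\le1$. If $X$ is $k$-Du Bois, then $\cK^k$ is a sheaf near $x$.
\end{corollary}
\begin{proof}
Near $x$, we have $p_-(u^*\varphi)>k$, and so $\uO^k(u_!u^*\varphi)=0$ by Lemma~\ref{range}(iii). Condition (b) holds for all $q\ge0$ by Lemma~\ref{rel}(iv). Proposition~\ref{key} gives the last statement, and shows that $s^{k,q}(x)=0$ for $q\ge2$. If all of the $s^{k,q}(x)$ vanished for general $x\in Z$, then $\Phi^k$ would vanish near $x$ by Lemma~\ref{stalk}(i).
\end{proof}

\begin{corollary}\label{strict}
If $X$ and $\cX^*$ are $k$-Du Bois, then $(V_k)$ holds.
\end{corollary}
\begin{proof}
By induction, $(V_{k-1})$ holds. Suppose that $\Phi^k\neq0$, and work near a point $x$ as in Corollary~\ref{generic}. Then $\cK^k$ is a sheaf on which $t$ is injective, and $K^k=\cK^k/t\cK^k$. The map $\beta^k$ is injective, since $\Omega_X^k\cong\cH^0\uO_X^k$ is torsion free and $\beta^k$ is an isomorphism on $X_{\rm reg}$. So, if $ty=\alpha^k(z)$, then $z=tz'$ and $y=\alpha^k(z')$. Thus $t$ is injective on the cokernel of $\alpha^k$. This cokernel is supported on $X$ by Lemma~\ref{rel}(iv), and hence is zero. So $\beta^k$ is an isomorphism and $\Phi^k=0$ near $x$, a contradiction.
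\end{proof}

To control $Q$ alone, a weaker hypothesis on $\cX^*$ is enough.

\begin{proposition}\label{top}
Let $k\ge1$. Suppose that $X$ is pre-$k$-Du Bois, $\cX^*$ is pre-$(k-1)$-Du Bois, $(V_{k-1})$ holds, and $p_-(Q)\le k$. Then $Q$ has a factor $S$ with $p_-(S)=k$, whose support $Z$, of codimension $c$ in $X$, has the following properties:
\begin{enumerate}
\item[\rm(i)] $s^{k,c-k}(x)\ne0$ for general $x\in Z$;
\item[\rm(ii)] $c\le k+1$, and $c\le k$ if $X$ is $k$-Du Bois.
\end{enumerate}
\end{proposition}
\begin{proof}
By $(V_{k-1})$, every factor of $\varphi$ has $p_-\ge k$. Among the factors of $Q$ with $p_-=k$, choose $S$ with support $Z$ of maximal dimension $d=n-c$. Shrinking $\cX$, we may assume that all such factors have support $Z$. Let $\varphi'$ be the truncation of $\varphi$ in degrees $\le n-1$, so that there is a triangle $\varphi'\to\varphi\to Q[-n]\xrightarrow{+1}$.

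\smallskip\noindent
(i) Let $x\in Z$ be general and let $S'$ be a factor of $Q$. If $p_-(S')>k$, then $\Gr_F^kH^\bullet(S'_x)=0$. If $p_-(S')=k$, then $\Gr_F^kH^\bullet(S'_x)$ is concentrated in degree $-d$, and it is nonzero by Lemma~\ref{range}(iv). So $\Gr_F^kH^{-d}(Q_x)\neq0$. By the support condition for perverse sheaves, $H^r(\varphi'_x)=0$ for $r\ge c$. Hence $H^c(\varphi_x)\cong H^{-d}(Q_x)$.

\smallskip\noindent
(ii) Suppose not, and set $q=c-k-1$. Then $q$ is allowed in Proposition~\ref{key}. We check (a) and (b), which will contradict (i).

Since $p_-(u_!u^*Q)>k$, we have $\uO^k(u_!u^*\varphi)=\uO^k(N)$ for $N=u_!u^*\varphi'$. Here $\pH^rN=0$ for $r>n-1$, the stalks of $N$ along $Z$ vanish, and $\uO^p(N)=0$ for $p<k$. Lemma~\ref{extra}, with $m=n-1$ and $a=q$, gives (a).

Next, let $Z'\subseteq\Sing\cX^*$ be a component of the support of $\cH^{q+1}\uO^k_{\cX^*}$. If $\dim Z'\ge d+1$, then Lemma~\ref{extra} applies to $\Q_{\cX^*}$ and $Z'$, with $m=n+1$ and $a=q+1\ge1$, and gives a contradiction. So $\dim Z'\le d$, and the closure of $Z'$ in $\cX$ does not contain $Z$. Now (b) follows from Lemma~\ref{rel}(iv).
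\end{proof}

\section{Proofs of the main results}\label{sec5}

\subsection{The Milnor fiber criterion}
The converse implications rest on the following remark. Let $\cC$ be a complex and let $\overline{\cC}$ be the cone of $t\colon\cC\to\cC$. Then:
\begin{equation}\label{two}
\text{if $\cH^r\cC\neq0$ is killed by a power of $t$, then $\cH^{r-1}\overline{\cC}\neq0$ and $\cH^r\overline{\cC}\neq0$.}
\end{equation}
Indeed, $t$ has nonzero kernel and nonzero cokernel on $\cH^r\cC$. We also note that, if $X$ is normal,
\begin{equation}\label{refl}
\depth K^p\ge n-p\ \text{ and }\ \codim\Sing X\ge p+2\implies\cH^0K^p=\Omega_X^{[p]},
\end{equation}
because the local cohomology of $K^p$ along $\Sing X$ then vanishes in degrees $\le1$.

\begin{proposition}\label{conv}
Let $N$ be either $\Q_X$ or $I_X$. Suppose that $K^p\cong\uO^p(N)$ and $\depth K^p\ge n-p$ for all $p\le k$.
\begin{enumerate}
\item[\rm(i)] If $\cX^*$ is $k$-Du Bois and $X$ satisfies $(G_k)$, then $\beta^p$ is an isomorphism for $p\le k$.
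\item[\rm(ii)] Suppose that $\cX^*$ is pre-$k$-Du Bois, $X$ is normal with $\codim\Sing X\ge k+3$, and $\depth\Omega_X^{[p]}\ge n-p$ for $p\le k$. Then $K^p$ is a sheaf for $p\le k$.
\end{enumerate}
\end{proposition}
\begin{proof}
By induction, we may assume the conclusion for $p<k$. Let $\eta$ be the generic point of a subvariety $Z\subseteq X$ of codimension $c\ge1$. For both choices of $N$, we have $H^c(N_x)=0$ for general $x\in Z$. So Lemma~\ref{extra} gives
\begin{equation}\label{upper}
K^k_\eta\in D^{\le a-1},\qquad a=\max(1,c-k).
\end{equation}

\noindent
(i) Let $\cC$ be the cone of $\alpha^k$. By Lemma~\ref{rel}, its cohomology is killed by a power of $t$, and $\overline{\cC}$ is the cone of $\beta^k$. Suppose that $\overline{\cC}\neq0$, and let $\eta$ be a generic point of its support, which lies in $\Sing X$. Since $\Omega^k_X$ is torsion free, $\overline{\cC}\in D^{\ge0}$. Since $\overline{\cC}_\eta$ has cohomology of finite length, $\cH^r\overline{\cC}_\eta=H^r_\eta(\overline{\cC}_\eta)$. This vanishes for $r<c-k-1$, by the depth bounds on $\Omega_X^k$ and $K^k$. Together with (\ref{upper}), this shows that $\overline{\cC}_\eta$ has cohomology only in degree $a-1$. This contradicts (\ref{two}).

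\smallskip\noindent
(ii) By (\ref{refl}), $\tau_{\ge1}K^k$ is the cone of $\Omega_X^{[k]}\to K^k$. Suppose that it is nonzero, and let $\eta$ be a generic point of its support, so that $c\ge k+3$. As in (i), $\tau_{\ge1}K^k_\eta$ has cohomology only in degree $c-k-1\ge2$. By Lemma~\ref{rel}(i), $\cH^r\cK^k_\eta\ne0$ for some $r\ge2$. This module is killed by a power of $t$, by Lemma~\ref{rel}(iv). By (\ref{two}), $K^k_\eta$ has cohomology in two positive degrees, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In case (ii), $\cX^*$ is $k$-Du Bois and satisfies $(D_k)$, by Theorem~\ref{known}. So in both cases $\depth K^p\ge n-p$ for $p\le k$, by Lemma~\ref{depthK}.

\smallskip\noindent
$\implies$: In both cases $X$ is $k$-Du Bois, so $(V_k)$ holds by Corollary~\ref{strict}. Then $\Omega_X^p\cong\uO_X^p\cong K^p$ for $p\le k$, and hence $X$ satisfies $(G_k)$. In case (ii), $X$ also satisfies $(D_k)$, so $(V'_k)$ holds by Proposition~\ref{sym}(ii).

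\smallskip\noindent
$\impliedby$ in (i): By $(V_k)$, the map $\uO^p_X\to K^p$ is an isomorphism for $p\le k$. By Proposition~\ref{conv}(i) with $N=\Q_X$, so is $\beta^p$. Hence so is $\Omega_X^p\to\uO_X^p$.

\smallskip\noindent
$\impliedby$ in (ii): By induction on $k$, starting with the empty case $k=-1$, we may assume that $X$ is $(k-1)$-rational, and so satisfies $(D_{k-1})$. Proposition~\ref{sym}(i), Proposition~\ref{conv}(i) with $N=I_X$, and (\ref{ICdual}) give isomorphisms
$$\Omega_X^k\cong K^k\cong\uO^k(I_X)\cong\bD_X(\uO_X^{n-k}).$$
The composition agrees with the natural map on $X_{\rm reg}$. Since these are torsion free sheaves, it agrees with the natural map everywhere. So $X$ is $k$-rational.
\end{proof}

\subsection{$k$-Du Bois implies $(k-1)$-rational}

\begin{proof}[Proof of Theorem~\ref{special}]
By Theorem~\ref{known}, $\cX^*$ is $(k-1)$-Du Bois and satisfies $(D_{k-1})$, and we must show that $X$ satisfies $(D_{k-1})$. Corollary~\ref{strict} gives $(V_{k-1})$, and then Proposition~\ref{sym}(iii) gives $(V'_{k-2})$. By the same proposition, it suffices to show that $p_-(Q)>k$.

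If not, take $Z$ and $c$ as in Proposition~\ref{top}. Then $c\le k$, while $c-k\ge k-1$ by $(V'_{k-2})$. So $k=c=1$. Since $\cX^*$ has rational singularities, it is normal, so its singular locus has dimension at most $n-1$. The closure of this locus therefore does not contain $Z$. Thus $\cX$ is a smoothing near a general point $x\in Z$, and Corollary~\ref{strict} gives $(V_1)$ near $x$. This contradicts $s^{1,0}(x)\ne0$.
\end{proof}

\begin{remark}
For a smoothing of a $k$-Du Bois variety, both $(V_k)$ and $(V'_{k-1})$ hold. Hence $\widetilde H^r(M_x;\Q)=0$ for all $x$ and all $r\le2k$. If $X$ is $k$-rational, the same is true for $r\le 2k+1$.
\end{remark}

\subsection{The pre-$k$-Du Bois case}
Without a hypothesis on $\Omega_X^p$, Proposition~\ref{key} says nothing about $s^{p,0}$ and $s^{p,1}$. The point of the following induction is that only $s^{1,1}$ and $s^{2,1}$ need a separate argument.

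\begin{proposition}\label{induct}
Let $X$ be normal with $\codim\Sing X\ge3$, let $l\ge0$, and let $\cX^*$ be pre-$l$-rational. If $l\ge1$, suppose also that $H^2(I_{X,x})=0$ for all $x$.
\begin{enumerate}
\item[\rm(i)] If $X$ is pre-$l$-Du Bois, then $(V_l)$ holds.
\item[\rm(ii)] If $X$ is pre-$(l+1)$-Du Bois, then $X$ satisfies $(D_l)$ and $(V'_l)$ holds.
\end{enumerate}
\end{proposition}
\begin{proof}
By Theorem~\ref{known}, $\cX^*$ is pre-$l$-Du Bois and satisfies $(D_l)$. The small factors of $\Psi$ have support of dimension at most $n-3$, so their stalks vanish in degrees $\le2-n$. Hence, for $l\ge1$,
\begin{equation}\label{H2}
H^{2-n}(\Psi'_x)=0\quad\text{for all $x$ and every subquotient $\Psi'$ of $\Psi$.}
\end{equation}
We prove (i) and (ii) together, by induction on $l$.

\smallskip\noindent
(i) A normal pre-$0$-Du Bois variety is Du Bois, so the case $l=0$ is Corollary~\ref{strict}. Let $l\ge1$. By induction, $(V_{l-1})$ and $(V'_{l-1})$ hold. If $\Phi^l\ne0$, then Corollary~\ref{generic} gives $x$ and $q\le1$ with $s^{l,q}(x)\neq0$. By $(V'_{l-1})$, we have $q\ge l$, so $l=q=1$. But $\Gr_F^1H^2(M_x)\cong\Gr_F^1H^{2-n}(\Psi_x)=0$, by (\ref{cone}) and (\ref{H2}). This is a contradiction.

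\smallskip\noindent
(ii) By (i) and Proposition~\ref{sym}(iii), $(V_l)$ and $(V'_{l-1})$ hold, and it suffices to show that $p_-(Q)>l+1$. If not, take $S$, $Z$ and $c$ as in Proposition~\ref{top}, with $k=l+1$. Then $3\le c\le l+2$, and $c-l-1\ge l$ by $(V'_{l-1})$. So $l=1$ and $c=3$.

Now $p_-(S)=2$ and $\dim Z=n-3$. By Lemma~\ref{range}, $p_+(S)\ge n-1$ and $S$ has weight at least $n+1$. As $Q$ is a quotient of $\pH^n\psi$, (\ref{other}) shows that $S$ is a factor of $\Psi$. By self-duality, $W_{n-1}\Psi$ has a factor with support $Z$. The module $W_{n-1}\Psi$ is supported on $\Sing X$, of which $Z$ is a component. So, for general $x\in Z$, the mixed Hodge structure $H^{3-n}((W_{n-1}\Psi)_x)$ is nonzero, with weights at most $2$. It injects into $H^{3-n}(\Psi_x)$, by (\ref{H2}) applied to $\Psi/W_{n-1}\Psi$. On the other hand, by (\ref{cone}) and $(V_1)$, the Hodge indices of $H^{3-n}(\Psi_x)$ are at least $2$, so its weights are at least $4$. This is a contradiction.
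\end{proof}

\begin{proof}[Proof of Theorem~\ref{pre}]
By Proposition~\ref{induct}(ii) with $l=0$, the Du Bois variety $X$ satisfies $(D_0)$, and so has rational singularities. By Theorem~\ref{known}(ii), $X$ is then locally analytically $\Q$-factorial $\iff$ $H^2(I_{X,x})=0$ for all $x$. Let $k\ge2$. If this condition holds, Proposition~\ref{induct}(ii) with $l=k-1$ gives $(D_{k-1})$, so $X$ is pre-$(k-1)$-rational. Conversely, if $X$ is pre-$(k-1)$-rational, then it satisfies $(D_1)$, and $H^2(I_{X,x})=0$ by (\ref{IH2}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{precrit}]
By Lemma~\ref{depthK} and (\ref{refl}), we have $\depth K^p\ge n-p$ and $\cH^0K^p=\Omega_X^{[p]}$ for $p\le k$.

\smallskip\noindent
$\implies$: In both cases, $X$ is pre-$k$-Du Bois and $H^2(I_{X,x})=0$ for all $x$. This follows from Theorems~\ref{pre}(i) and \ref{known}(ii) in case (i), and from Theorem~\ref{known}(i) and (\ref{IH2}) in case (ii). Proposition~\ref{induct}(i) gives $(V_k)$. So $K^p\cong\uO^p_X$ is the sheaf $\Omega_X^{[p]}$ for $p\le k$, which gives the depth bound. In case (ii), Proposition~\ref{sym}(ii) gives $(V'_k)$.

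\smallskip\noindent
$\impliedby$ in (i): Proposition~\ref{conv}(ii) with $N=\Q_X$ shows that $X$ is pre-$k$-Du Bois. So $X$ has rational singularities, by Theorem~\ref{pre}. Since $\codim\Sing X\ge4$, the stalks of the small factors of $\Psi$ vanish in degrees $\le3-n$, and hence $H^2(I_{X,x})\cong H^{2-n}(\Psi_x)$. By (\ref{cone}) and $(V_1)$, the Hodge indices of this group are at least $2$. We conclude by (\ref{IH2}) and Theorem~\ref{known}(ii).

\smallskip\noindent
$\impliedby$ in (ii): By Propositions~\ref{sym}(i) and \ref{conv}(ii), $\uO^p(I_X)$ is a sheaf for $p\le k$. If $0\le p\le k$ and $X$ is pre-$(p-1)$-rational, then $X$ satisfies $(D_{p-1})$, so it is pre-$p$-rational by (\ref{ICdual}). By induction, $X$ is pre-$k$-rational.
\end{proof}

\section{The lci case and some examples}\label{sec6}

\subsection{Local complete intersections}

\begin{proof}[Proof of Corollary~\ref{lci}]
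By Greuel's theorem, it suffices to show the following: if $\cX^*$ is $k$-Du Bois, then $\codim\Sing\cX^*>k$ near $X$, and if in addition $(V_k)$ or $(V'_k)$ holds, then $\codim\Sing X>k$.

First suppose that $\cX$ is a smoothing and that $(V_k)$ or $(V'_k)$ holds. Let $Z$ be a component of $\Sing X$, of codimension $c$. For general $x\in Z$, $M_x$ is homotopy equivalent to the Milnor fiber of a transversal slice. The slice is an isolated lci singularity of dimension $c$ which is not smooth, so $\widetilde H^c(M_x)\ne0$ (see \cite{Loo}). Thus $s^{p,q}(x)\ne0$ for some $p,q\ge0$ with $p+q=c$, and hence $c>k$.

In general, we may assume that $\cX$ is an lci. An lci is locally smoothable, by adding general multiples of a parameter to its equations. Applying Corollary~\ref{strict} and the previous paragraph to local smoothings of $\cX^*$, we find that $\dim\Sing\cX^*\le n-k$. If $Z$ is a component of $\Sing X$ of codimension at most $k$, then the closure of $\Sing\cX^*$ does not contain $Z$. So $\cX$ is a smoothing near a general point of $Z$. By the previous paragraph, this is impossible under $(V_k)$ or $(V'_k)$.
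\end{proof}

\subsection{Examples}
Let $\cX$ be the affine cone over a smooth, arithmetically Cohen--Macaulay projective variety $\overline M$, and let $t$ be a linear form cutting out a smooth hyperplane section $E$. Then $\cX$ is a smoothing of the cone $X$ over $E$, and the Milnor fiber at the vertex is $\overline M-E$. The first example applies Theorem~\ref{main} outside the lci case. The others show that the hypotheses of our theorems are needed.

\begin{example}
Let $\overline M\subseteq\bP^6$ be the del Pezzo threefold of degree $5$, so that $X\subseteq\Cee^6$ is the cone over the quintic del Pezzo surface. Then $X$ is Gorenstein of codimension $3$ and is not an lci. Its conormal module is Cohen--Macaulay \cite{Herzog}, so $\depth\Omega^1_X\ge2$ and $(G_1)$ holds. By the Gysin sequence, the only nonzero invariant is $s^{2,1}=4$. Hence $X$ is $1$-Du Bois and is not $1$-rational.
\end{example}

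\begin{example}\label{exquartic}
Let $\overline M$ be the Veronese surface, so that $X=\Cee^2/\mu_4$ is the cone over the rational normal quartic. The Milnor fiber is the complement of a conic in $\bP^2$, which is rationally acyclic. So all of the $s^{p,q}$ vanish. However, $X$ is not $1$-Du Bois. Indeed, $\uO^1_X$ is the sheaf of invariant $1$-forms on $\Cee^2$. Its part of weight $4$ has dimension $8$, while that of $\Omega^1_X$ has dimension $5$. So $(G_k)$ cannot be omitted from Theorem~\ref{main}, or replaced by the Cohen--Macaulay property.
\end{example}

\begin{example}\label{excubic}
The cone over a smooth plane cubic $E$ is normal and smoothable, with singular locus of codimension $2$. It is pre-$k$-Du Bois for all $k$, since $H^1(E;\Omega_E^p(m))=0$ for all $p$ and all $m>0$ (cf.\ \cite[\S7]{SVV}). It is not rational. So the bound on the codimension in Theorem~\ref{pre} is sharp.
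\end{example}

\begin{example}\label{exscroll}
Let $\overline M=\bP^1\times\bP^{n-1}$ in the Segre embedding, with $n\ge3$. Then $X$ is the cone over the rational normal scroll $S(1,\dots,1,2)$, and is a smoothable isolated singularity of dimension $n$. It is toric, and so pre-$k$-Du Bois for all $k$ \cite{SVV}. It is not $\Q$-factorial, since the scroll has Picard number $2$. Hence it is not pre-$1$-rational. Here $s^{1,1}=1$. So the $\Q$-factoriality condition in Theorems~\ref{pre} and \ref{precrit} does not follow from any bound on the codimension of the singular locus.
\end{example}

\end{document}
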